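# A saddlepoint theorem for the whole tail of Hotelling's $T^2$-statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A saddlepoint approximation with vanishing relative error is proved for $\mathsf P(T_n^2\ge x^2)$, where $T_n^2$ is the two-sample Hotelling statistic in fixed dimension. For $x\to\infty$ with $x=o(\sqrt n)$ it holds in the centered Feller class, which contains all null models with finite variances and many without a mean. For large deviations, $x\asymp\sqrt n$, it holds for all laws that give no mass to hyperplanes. Under a density condition it holds with no upper limit on $x$. The chi-squared approximation of Liu and Shao for $x=o(n^{1/6})$ is a special case. The proof rests on an exact formula for the law of $T_n^2$, obtained by integrating over complex regression coefficients.

## 1. Introduction

Suppose that $m$ hypotheses $\mu_{1i}=\mu_{2i}$ on $d$-dimensional mean vectors are tested simultaneously, each by a two-sample Hotelling statistic based on $n$ observations. Multiple testing procedures use $p$-values of order $1/m$, so a null approximation must have small relative error far into the tail. Liu and Shao (2013) proved that, under the null hypothesis and a finite $(3+\delta)$th moment,
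$$\frac{\mathsf P(T_n^2\ge x^2)}{\mathsf P(\chi^2(d)\ge x^2)}\to1\qquad\text{uniformly for }0\le x\le o(n^{1/6}).\tag{1.1}$$
This covers $\log m=o(n^{1/3})$. It leaves open the following question:

> what is the tail probability, up to a factor $1+o(1)$, when $x$ is larger than $n^{1/6}$ or when the moments do not exist?

This paper gives a single approximation $A_n(x)$, built from expectations of one observation from each population, such that
$$\mathsf P(T_n^2\ge x^2)/A_n(x)\to1$$
for moderate deviations, for large deviations, and beyond. No moment is needed for $x=O(\sqrt n)$. For null models with regular densities, the convergence is uniform on $[\underline x_n,\infty)$ for every $\underline x_n\to\infty$, so there is no restriction on the number of tests.

Section 2 states the theorem and shows that it fails if all assumptions are dropped. Section 3 evaluates $A_n(x)$ in three special cases. The proofs are in Section 4.

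## 2. A saddlepoint theorem for Hotelling's $T^2$-statistic

The conjecture of Liu and Shao that a third moment suffices for (1.1) was proved by Jing, Liu, Wang and Zhou (2026) for one sample, and by Liu, Shao, Shi and Xu (2026) for one and two samples. The latter paper obtains the relative error $O((1+x)^qn^{1-q/2})$ under a $q$th moment, $2<q\le3$. These results require more than two moments and $x=O(n^{1/6})$. For larger $x$, Dembo and Shao (2006) found the logarithmic asymptotics of the one-sample statistic.

For Student's statistic, saddlepoint approximations without moment conditions are due to Jing, Shao and Zhou (2004) and Zhou and Jing (2006). Zholud (2014) treats univariate statistics with $n$ fixed and $x\to\infty$. A new difficulty appears when $d\ge2$: exponential tilting damps the observations in one direction only, and heavy tails survive in the others.

Let $X,X_1,\dots,X_{n_1}$ and $Y,Y_1,\dots,Y_{n_2}$ be independent samples from two fixed laws on $\mathbb R^d$, neither supported by an affine hyperplane. Put $n=n_1+n_2$ and $\kappa_j=n/n_j$. As in Liu and Shao (2013), the sample sizes are comparable: $\kappa_1,\kappa_2\le\bar\kappa$ for a constant $\bar\kappa$. Let $\hat\Sigma_j$ be the sample covariance matrices, with divisors $n_j$, and let
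$$T_n^2=\sup_{\theta\ne0}\frac{\{\theta'(\bar X-\bar Y)\}^2}{\theta'(\hat\Sigma_1/n_1+\hat\Sigma_2/n_2)\theta},$$
where $0/0=0$ and $a/0=\infty$ for $a>0$.

To define the approximation, put $p=d+1$ and
$$Z_k=\kappa_1\binom{X_k}{1}\quad(k\le n_1),\qquad Z_{n_1+k}=-\kappa_2\binom{Y_k}{1}\quad(k\le n_2),\qquad V=\sum_{k=1}^nZ_kZ_k'.$$
For a threshold $x$, let
$$\tau=1+x^2/n,\qquad u=x^2/\tau,\qquad L=u^{1/4},$$
so that $u\asymp\min(x^2,n)$. For $w\in\mathbb C^p$ and $s>0$, let
$$\xi_k(w)=\tau|1-w'Z_k|^2,\qquad S_w=\sum_{k=1}^n\xi_k(w)-n,\qquad K_w(s)=\log\mathsf Ee^{-sS_w}.$$
The function $K_w$ is finite and convex for all laws. Let $s(w)$ be its smallest minimizer on $[1/L,L]$, and put $I(w)=-K_w(s(w))$. Let $\mathsf E_w$ denote expectation under the tilted law with density $e^{-s(w)S_w+I(w)}$, under which the $Z_k$ remain independent. With
$$\sigma^2(w)=K_w''(s(w)),\qquad M(w)=\mathsf E_wV,$$
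define
$$A_n(x)=\frac{(\tau/\pi)^p}{\sqrt{2\pi}}\int_\Omega\frac{s(w)^{p-1}}{\sigma(w)}\det M(w)\,e^{-I(w)}\,dw.\tag{2.1}$$
Here $dw$ is Lebesgue measure on $\mathbb C^p$. The set $\Omega=\{w:1/L<s(w)<L,\ \sigma(w)\ge1\}$ excludes degenerate saddlepoints. The matrix $M(w)$ is finite for almost every $w$ (Lemma 4.2).

The following conditions will be used.

**(C1)** There are $\mu\in\mathbb R^d$ and $C,y_0>0$ such that, for all unit vectors $\theta$, all $y\ge y_0$, and both $W=\theta'(X-\mu)$ and $W=\theta'(Y-\mu)$,
$$y^2\mathsf P(|W|>y)+y\,|\mathsf EW1\{|W|\le y\}|\le C\,\mathsf EW^21\{|W|\le y\}.$$

**(C2)** Neither law gives positive mass to an affine hyperplane.

**(C3)** The laws have continuous densities satisfying $f_j(z)\le C(1+\|z\|)^{-\omega}$ for some $\omega>d-1+\bar\kappa$.

Condition (C1) is the centered Feller condition [see Jing, Shao and Zhou (2008)], imposed uniformly in the direction. It plays the role of the null hypothesis and allows discrete laws. It holds whenever the variances are finite and the means are equal. It also holds if $\mathsf P(|W|>y)\asymp y^{-\alpha}$ uniformly in $\theta$, provided that $0<\alpha<1$, or $1<\alpha<2$ and $\mathsf EW=0$, or $0<\alpha<2$ and $W$ is symmetric. The two populations may have different $\alpha$. For equal sample sizes, (C3) requires only $\omega>d+1$.

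Finally, let
$$\Delta^2=\sup_\theta\frac{(\mathsf E\theta'X-\mathsf E\theta'Y)^2}{\kappa_1\operatorname{Var}\theta'X+\kappa_2\operatorname{Var}\theta'Y},$$
where $\theta\neq0$ ranges over the directions in which both variances are finite. If there is no such direction, set $\Delta=0$. Equality of the means implies $\Delta=0$, and so does (C1).

**Theorem 2.1.** *Let $\underline x_n\to\infty$, $\bar x_n=o(\sqrt n)$ and $\varepsilon>0$. As $n\to\infty$,*
$$\frac{\mathsf P(T_n^2\ge x^2)}{A_n(x)}\to1\tag{2.2}$$
*uniformly in each of the following ranges:*

1. *$\underline x_n\le x\le\bar x_n$, under* (C1);
2. *$(\Delta^2+\varepsilon)n\le x^2\le n/\varepsilon$, under* (C2);
3. *$(\Delta^2+\varepsilon)n\le x^2<\infty$, under* (C3).

*The convergence is uniform on $[\underline x_n,\sqrt{n/\varepsilon}]$ under* (C1) *and* (C2), *and on $[\underline x_n,\infty)$ under* (C1) *and* (C3). *All these statements remain true if $x^2$ in the numerator is replaced by $x^2+o(\tau)$.*

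Parts 2 and 3 also cover alternatives. One might hope that the theorem holds with no assumption at all. The next result shows that it does not, because the tail can have jumps, in violation of the last assertion.

**Proposition 2.1.** *Let $d=1$ and $n_1=n_2$.*

(a) *Suppose that $X$ and $Y$ are symmetric with $\mathsf P(|X|>y)=\mathsf P(|Y|>y)=1/\log y$ for $y\ge e$, so that* (C2) *holds. There are $x\to\infty$ with $x=o(\sqrt n)$, and $\delta_n\to0$, such that $\mathsf P(T_n^2\ge x^2)/\mathsf P(T_n^2\ge x^2+\delta_n)\to\infty$.*

(b) *Suppose that $X$ and $Y$ are uniform on $\{-1,1\}$, so that* (C1) *holds. For $x^2=n_1(n_1-1)$, $n_1\ge2$, we have $\mathsf P(T_n^2\ge x^2)/\mathsf P(T_n^2>x^2)\ge n+1$.*

**Remark 2.1.** Conditions (C1)–(C3) are not claimed to be necessary, and no rate in (2.2) is obtained. Since $A_n$ depends on the populations, the theorem describes the true tail but is not by itself a data-driven calibration.

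**Remark 2.2.** Several devices in the proof are known. Expressing a two-sample statistic through a regression of the group labels goes back to Fisher (1936). Integration over a parameter is the method of mixtures; see de la Peña, Lai and Shao (2009). Jing, Liu, Wang and Zhou (2026) average over directions and then invert an Abel transform. The tilting step follows Bahadur and Rao (1960) and Stone (1965).

What appears to be new here is the integration over complex coefficients. It replaces Abel inversion by ordinary differentiation, and it produces the weight $\det V$ in place of $(\det V)^{1/2}$. The Cauchy–Binet formula then separates this weight from all but $p$ observations, whatever their tails.

## 3. Explicit approximations

The first corollary shows that Theorem 2.1 contains (1.1), since bounded $x$ is covered by the central limit theorem. Its conclusion about $T_n^2$ is known from Liu, Shao, Shi and Xu (2026).

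**Corollary 3.1.** *If the means are equal and the third moments are finite, then $A_n(x)/\mathsf P(\chi^2(d)\ge x^2)\to1$ uniformly for $\underline x_n\le x\le o(n^{1/6})$.*

Next let $\kappa_1$, $\kappa_2$ and $\tau$ be fixed. Then $\iota(w)=\sup_{s>0}\{-K_w(s)/n\}$ does not depend on $n$. Let $\iota_*$ be its infimum over $\mathbb R^p$.

**Corollary 3.2.** *Assume* (C2) *and $\tau>1+\Delta^2$. Then $n^{-1}\log\mathsf P(T_n^2\ge(\tau-1)n)\to-\iota_*$. Suppose also that the variances are finite and that $\iota$ has finitely many minimizers $\beta_i\in\mathbb R^p$, with nonsingular Hessians $H_i$. Then*
$$\mathsf P\big(T_n^2\ge(\tau-1)n\big)\sim\frac{e^{-n\iota_*}}{\sqrt{2\pi}}\sum_i\frac{\{2\tau s(\beta_i)\}^{p/2}}{s(\beta_i)\,\sigma(\beta_i)}\left\{\frac{\det(M(\beta_i)/n)}{\det H_i}\right\}^{1/2}.$$

For the far tail, let $f_{1,\theta}$ and $f_{2,\theta}$ be the densities of $\theta'X$ and $\theta'Y$, and put
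$$\Gamma=\tfrac12\log(2\pi e)+\sup_{\|\theta\|=1,\ y_1>y_2}\Big\{\log(y_1-y_2)+\sum_{j=1}^2\frac1{\kappa_j}\log\frac{f_{j,\theta}(y_j)}{\kappa_j}\Big\}.\tag{3.1}$$

**Corollary 3.3.** *Assume* (C3), *and let $\kappa_1,\kappa_2$ be fixed. If $x^2/n\to\infty$, however fast, then*
$$\mathsf P(T_n^2\ge x^2)=(1+x^2/n)^{-(n-d-1)/2}\,e^{n\Gamma+o(n)}.$$

## 4. Proof of main results

Throughout, $c$ and $C$ are positive constants that do not depend on $n$, $x$ or $w$. We write $X^{(1)}=X$, $X^{(2)}=Y$ and $P=\mathsf P(T_n^2\ge x^2)$.

### 4.1. Proof of Theorem 2.1

It suffices to consider sequences along which $n,x\to\infty$, the $\kappa_j$ converge, and one of the following holds:

- *Case 1.* $\tau\to1$, and (C1) holds.
- *Case 2.* $\lim(1+\Delta^2)<\lim\tau<\infty$, and (C2) holds.
- *Case 3.* $\tau\to\infty$, and (C3) holds.

We begin with an identity valid for all laws and all $n$.

**Lemma 4.1.** *We have $S_*:=\min_wS_w=n(x^2-T_n^2)/(n+T_n^2)$. If $h$ is smooth and vanishes near $+\infty$, then*
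$$\mathsf E[h(S_*);\det V>0]=\Big(-\frac\tau\pi\Big)^p\int_{\mathbb C^p}\mathsf E\big[\det V\,h^{(p)}(S_w)\big]\,dw.\tag{4.1}$$

*Proof.* For real $\beta=(\lambda,\nu)\in\mathbb R^d\times\mathbb R$, direct minimization in $\nu$ gives
$$\min_\nu\sum_k(1-\beta'Z_k)^2=n\{1-\lambda'(\bar X-\bar Y)\}^2+n^2\lambda'(\hat\Sigma_1/n_1+\hat\Sigma_2/n_2)\lambda.\tag{4.2}$$
Minimizing over $\lambda$ on each line through the origin, and then over lines, gives $n^2/(n+T_n^2)$. Since $S_{\beta+i\eta}=S_\beta+\tau\eta'V\eta$, the first claim follows.

If $\det V>0$, then $S_w=S_*+\tau\|V^{1/2}(w-\hat\beta)\|^2$, where $\hat\beta$ is the minimizer. Polar coordinates in $\mathbb R^{2p}$ give
$$\Big(\frac\tau\pi\Big)^p\det V\int h^{(p)}(S_w)\,dw=\int_0^\infty h^{(p)}(S_*+y)\frac{y^{p-1}}{(p-1)!}\,dy=(-1)^ph(S_*).$$
As $S_*\ge-n$, the same computation with $|h^{(p)}|$ justifies taking expectations. ∎

Let $B$ range over the subsets of $\{1,\dots,n\}$ of size $p$. Let $Z_B$ be the matrix with columns $Z_k$, $k\in B$, and let $\xi_B=\sum_{k\in B}\xi_k$. The Cauchy–Binet formula $\det V=\sum_B(\det Z_B)^2$ gives
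$$\mathsf E[\det V\,e^{-sS_w}]=\sum_B\mathsf E[(\det Z_B)^2e^{-s\xi_B}]\,\Pi_B(w,s),\qquad\Pi_B(w,s)=e^{sn}\prod_{k\notin B}\mathsf Ee^{-s\xi_k}.\tag{4.3}$$
Put $G_s(w)=\sum_B\mathsf E[(\det Z_B)^2e^{-s\xi_B}]$. The substitution $w\mapsto Z_B'w$ has real Jacobian $(\det Z_B)^2$, so
$$\int G_s(w)\,dw\le\binom np\Big(\frac\pi{\tau s}\Big)^p.\tag{4.4}$$

**Lemma 4.2.** *For almost every $w$, the matrix $M(w)$ is finite and $\mathsf E_w\det V=(1+O(1/n))\det M(w)$, uniformly in $w$.*

*Proof.* The integral of $\|z\|^2e^{-|1-w'z|^2/L}$ over $w$ in a fixed ball is bounded uniformly in $z$. This gives finiteness. Let $D_j\ge0$ be $\mathsf E_w(\det Z_B)^2$ when $B$ has $j$ indices in the first sample. Then
$$\mathsf E_w\det V=\sum_j\binom{n_1}j\binom{n_2}{p-j}D_j,\qquad\det M(w)=\sum_j\frac{n_1^j\,n_2^{p-j}}{j!\,(p-j)!}D_j.$$
Comparing coefficients proves the lemma. ∎

Call a sequence of sets $D\subset\mathbb C^p$ *regular* if the following hold for $w\in D$ and large $n$:

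- **(R1)** $c\le s(w)\le C$.
- **(R2)** $\sum_k\mathsf E_w|\xi_k-\mathsf E_w\xi_k|^q\le Cu$ for $q=2,3$.
- **(R3)** For each fixed $R$ there is $c_R>0$ such that $\sum_k(1-|\mathsf E_we^{iy\xi_k}|^2)\ge c_Ruy^2$ for $|y|\le R$.

It is enough to verify these along a subsequence of an arbitrary sequence of points of $D$. On a regular set, $\mathsf E_wS_w=0$ and $\sigma^2(w)\asymp u$. In particular $D\subset\Omega$.

Let $A_D$ be (2.1) with $\Omega$ replaced by $D$, and put
$$\mathcal R=\tau^pe^L\int_{D^c}\mathsf E[\det V\,e^{-s(w)S_w}]\,dw,$$
$$\mathcal E=\frac{\tau^p}{\sqrt u}\int_De^{-I(w)}\sum_B\mathsf E_w[(\det Z_B)^2;\xi_B>L]\,dw.$$

**Proposition 4.1.** *In each of the three cases there are regular sets $D$ such that $A_D+P>0$ and*
$$\mathcal R+\mathcal E+\mathsf P(\det V=0)=o(A_D+P).$$

The proposition is proved in Sections 4.2–4.4. We now deduce the theorem from it.

For $w\in D$, let $S^B=\sum_{k\notin B}(\xi_k-\mathsf E_w\xi_k)$, where we also allow $B=\varnothing$. We claim that, for continuous $F$ with compact support,
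$$\sigma(w)\,\mathsf E_wF(S^B+z)=\frac{e^{-z^2/(2\sigma^2(w))}}{\sqrt{2\pi}}\int F+o(1),\tag{4.5}$$
uniformly in $w\in D$ and $z\in\mathbb R$.

The terms are identically distributed within each sample. Hence removing $B$ changes the variance and the sum in (R3) by a factor $1+O(1/n)$. By (R2), $S^B/\sigma(w)$ is asymptotically standard normal. By (R3), $|\mathsf E_we^{iyS^B}|\le e^{-c_Ruy^2/4}$ for $|y|\le R$. Fourier inversion and dominated convergence therefore give (4.5) for integrable continuous $F$ whose Fourier transform has compact support.

Fix a strictly positive function $F_0$ of this kind. For compactly supported $F$ and any $\delta>0$, convolving $F/F_0$ with a Fejér kernel gives $F_1$ such that $F_0F_1$ is of this kind and $|F-F_0F_1|\le\delta F_0$. This proves (4.5).

Now fix $0<\delta<1$. Let $h$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[\delta,\infty)$. Since $|h^{(p)}(y)|\le C_he^{L-s(w)y}$, the set $D^c$ contributes $O(\mathcal R)$ to (4.1).

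For $w\in D$, put $s=s(w)$ and $F(y)=e^{sy}h^{(p)}(y)$. By (R1), these functions form a relatively compact family with common support, so (4.5) holds uniformly for them. We have
$$\mathsf E[\det V\,h^{(p)}(S_w)]=e^{-I(w)}\sum_B\mathsf E_w\big[(\det Z_B)^2F(S^B+\xi_B-\mathsf E_w\xi_B)\big],$$
$$\int F=(-s)^p\int e^{sy}h(y)\,dy=(-1)^ps^{p-1}(1+O(\delta)).$$
Because $\sum_k\mathsf E_w\xi_k=n$, we have $0\le\mathsf E_w\xi_B\le C$. Condition on $Z_B$ and apply (4.5). On $\{\xi_B\le L\}$ the Gaussian factor is $1+o(1)$, as $L=o(\sigma(w))$. Elsewhere the conditional expectation of $F$ is $O(u^{-1/2})$. With Lemma 4.2, this gives
$$\mathsf E[h(S_*);\det V>0]=(1+O(\delta)+o(1))A_D+O(\mathcal R+\mathcal E).$$
Here $A_D$ is finite, by (R1), (4.3) and (4.4).

The event $\{T_n^2\ge x^2+o(\tau)\}$ has the form $\{S_*\le o(1)\}$. For large $n$ its indicator lies between $h_-(S_*)$ and $h_+(S_*)$ for two fixed functions $h_\pm$ as above. Apply Proposition 4.1 and let $\delta\to0$. It follows that $P$, and also the probability with the perturbed threshold, is $(1+o(1))A_D$. Finally, $0\le A_n(x)-A_D\le C\mathcal R$, because $s^{p-1}/\sigma\le L^{p-1}\le Ce^L$ on $\Omega$. ∎

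### 4.2. Proof of Proposition 4.1 in Cases 1 and 2

Put
$$N(w)=\sum_k\mathsf E\min(|w'Z_k|^2,1),\qquad I_*=\inf_wI(w),\qquad D=\{w:I(w)\le I_*+\sqrt u\}.$$

**Lemma 4.3.** *For $0<s\le1$ and $y\ge1$, $\ \int_{N(w)\le y}G_s(w)\,dw\le C(y/s)^p$.*

*Proof.* Let $l=\lfloor cn/y\rfloor$, with $c$ small. If $l<p$, use (4.4). Otherwise, let $H$ consist of $l$ indices from each sample, and let $V_H=\sum_{k\in H}Z_kZ_k'$. Write $U_k=w'Z_k$. A Gaussian integral and the Cauchy–Binet formula give
$$\Big(\frac{2\pi}s\Big)^p\ge\int\mathsf E\big[\det V_H\,e^{-\frac s2\sum_H|U_k|^2}\big]dw=\int\sum_{B\subset H}\mathsf E\big[(\det Z_B)^2e^{-\frac s2\sum_B|U_k|^2}\big]\prod_{k\in H\setminus B}\mathsf Ee^{-\frac s2|U_k|^2}\,dw.$$
If $N(w)\le y$, each factor of the product is at least $1-\bar\kappa y/n$, so the product is bounded below by a positive constant. Also $\xi_k\ge|U_k|^2/2-1$. Finally, the sum over all $B$ is at most $C(n/l)^p\le Cy^p$ times the sum over $B\subset H$. ∎

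**Lemma 4.4.** *In Cases 1 and 2, $I_*\le Cu$, $\ I(w)\ge cN(w)-Cu$ for all $w$, and $D$ is regular.*

This lemma is proved in Section 4.3. Choose $w\in D$ with $I(w)\le I_*+1$. By (4.5) with $B=\varnothing$,
$$P\ge\mathsf P(S_w\le0)=e^{-I(w)}\mathsf E_w[e^{s(w)S_w};S_w\le0]\ge cu^{-1/2}e^{-I_*}.\tag{4.6}$$

Let $\varrho=1-p/\min(n_1,n_2)$. The complement of $B$ contains at least $\varrho n_j$ indices of sample $j$, and $\mathsf Ee^{-s\xi_k}\le1$. Hence
$$\Pi_B(w,s(w))\le\exp\{-\varrho I(w)+Cs(w)\},\qquad(1-\varrho)I_*\le C.$$
By (4.3), the integrand in $\mathcal R$ is at most $G_{1/L}(w)e^{-\varrho I(w)+CL}$.

Take a large constant $C_1$. By Lemma 4.3, the set $D^c\cap\{N\le C_1u\}$ contributes at most $C(uL)^pe^{-I_*-\varrho\sqrt u+CL}$ to $\mathcal R$. On $\{N>C_1u\}$ we have $I\ge cN/2$. Summing Lemma 4.3 over dyadic ranges of $N$ bounds the contribution of this set by $e^{-I_*-u}$, if $C_1$ is large enough. Thus $\mathcal R\le e^{-I_*-\sqrt u/2}$ for large $n$.

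Next, $D\subset\{N\le Cu\}$, and $e^{-s\xi_B}\le e^{-sL/2}e^{-s\xi_B/2}$ when $\xi_B>L$. By (R1) and Lemma 4.3,
$$\mathcal E\le Cu^pe^{-cL-I_*},\qquad A_D\le Cu^pe^{-I_*}.\tag{4.7}$$
So $\mathcal R+\mathcal E=o(P)$, by (4.6).

In Case 2, $\det V>0$ almost surely for large $n$. In Case 1, each block of $p$ of the $X_k$ is affinely independent with a fixed positive probability. Hence $\mathsf P(\det V=0)\le Ce^{-cn}$, which is $o(P)$ because $u=o(n)$. ∎

### 4.3. Proof of Lemma 4.4

Note that $S_w\ge S_{\operatorname{Re}w}$, so $I(w)\ge I(\operatorname{Re}w)$.

**Case 2.** Here $u\asymp n$. Since $N(w)\le n$ and $I(w)\ge-K_w(1)\ge-n$, the second assertion is immediate.

Take distinct points of the supports of $X$ and $Y$, and a bounded real $\beta$ such that $\beta'Z_k=1$ at these points. Then $\mathsf P(\xi_k\le1)\ge c$ for all $k$. Therefore $c^n\le\mathsf P(S_\beta\le0)\le e^{-I(\beta)}$, and $I_*\le Cn$.

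Let $w_n\in D$. If $\|w_n\|\to\infty$ along a subsequence, then $\xi_k(w_n)\to\infty$ in probability, by (C2) and compactness of the unit sphere. This gives $I(w_n)/n\to\infty$, which is impossible. We may therefore assume that $w_n\to w=\beta+i\eta$.

Let $\xi^{(j)}(w)$ denote $\xi_k(w)$ for an observation from sample $j$, with the limiting values of $\kappa_j$ and $\tau$. Then
$$-K_{w_n}(s)/n\to g_w(s):=-s-\sum_j\kappa_j^{-1}\log\mathsf Ee^{-s\xi^{(j)}(w)},$$
and
$$g_\beta(s)\le g_w(s)\le\liminf I_*/n<\infty\qquad(s>0).\tag{4.8}$$

Write $\beta=(\lambda,\nu)$. If $\lambda=0$, then (4.2) gives $g_\beta(s)\ge s(\tau-1)$, contradicting (4.8). So $\lambda\ne0$, and the $\xi^{(j)}(\beta)$ have no atoms, by (C2). Let $e_j$ be their essential infima. Then
$$g_\beta(s)-s\Big(\sum_je_j/\kappa_j-1\Big)$$
tends to $\infty$ and is $o(s)$ as $s\to\infty$. Thus (4.8) forces $\sum_je_j/\kappa_j<1$, and $g_\beta(s)\to-\infty$.

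The population version of (4.2) gives
$$g_\beta'(0+)=\sum_j\kappa_j^{-1}\mathsf E\xi^{(j)}(\beta)-1\ge\frac\tau{1+\Delta^2}-1>0,$$
where the value $+\infty$ is allowed. Hence the strictly concave function $g_\beta$ has a unique maximizer $s_0\in(0,\infty)$. By concavity, $I(\operatorname{Re}w_n)/n\to g_\beta(s_0)$, so $\limsup I_*/n\le g_\beta(s_0)$. If $\eta\ne0$, then $g_w(s_0)>g_\beta(s_0)$, contradicting (4.8).

Thus $\eta=0$ and $s(w_n)\to s_0$. The tilted laws of the $\xi_k$ converge, with all moments, to laws without atoms. This gives (R1) and (R2). It also gives (R3): use Taylor's formula for small $y$, and uniform convergence of the characteristic functions for the remaining $|y|\le R$.

**Case 1.** Here $u=o(n)$. A common translation of the data changes neither $T_n^2$ nor $A_n(x)$, so we take $\mu=0$ throughout this case. Put
$$U_k=w'Z_k,\qquad\ell_k=2\operatorname{Re}U_k-|U_k|^2,\qquad\Lambda_w(t)=\sum_k\log\mathsf Ee^{t\ell_k}.$$
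Then $\xi_k=\tau(1-\ell_k)$ and $-K_w(s)=q_w(\tau s)$, where $q_w(t)=tu-\Lambda_w(t)$.

*Step 1: consequences of* (C1). For $\lambda\in\mathbb R^d$, let
$$v_j(\lambda)=\mathsf E\min\{(\lambda'X^{(j)})^2,1\},\qquad m_j(\lambda)=\mathsf E[(\lambda'X^{(j)})^2;|\lambda'X^{(j)}|\le1],\qquad v=v_1+v_2.$$
There is $\alpha\in(0,2]$ such that, for small $\lambda$ and $0<a\le1$,
$$v_j(\lambda)+\big|\mathsf E[\lambda'X^{(j)};|\lambda'X^{(j)}|\le1]\big|\le Cm_j(\lambda),\qquad v_j(a\lambda)\le a^\alpha v_j(\lambda).\tag{4.9}$$
The first inequality is (C1). The second follows from it, since $a\frac d{da}v_j(a\lambda)=2m_j(a\lambda)$ almost everywhere. In particular,
$$|\mathsf EF(\lambda'X^{(j)})|\le C_Fv_j(\lambda)\tag{4.10}$$
for bounded $F$ with $F(y)=F'(0)y+O(y^2)$.

The matrix $\mathsf E[\binom X1\binom X1';\|X\|\le r]$ is positive definite for large $r$. Hence $N(w)\ge cn\min(\|w\|^2,1)$. By the triangle inequality, for $w=(\lambda,\nu)$ with $\|w\|\le1$,
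$$N(w)\asymp n\{|\nu|^2+v(\operatorname{Re}\lambda)+v(\operatorname{Im}\lambda)\}.\tag{4.11}$$

We also have
$$\Big|\sum_k\mathsf E\sin(\beta'Z_k)\Big|\le CN(\beta)\qquad(\beta\in\mathbb R^p).\tag{4.12}$$
This is trivial unless $\beta$ is small. For small $\beta=(\lambda,\nu)$, use $\sin(a+b)=\sin a+b+O(\min(a^2,1)+b^2)$, together with (4.10) and (4.11). The terms linear in $\nu$ cancel because $n_1\kappa_1=n_2\kappa_2$.

*Step 2: bounds for $\Lambda_w$.* Put $W_k=\sqrt t\,U_k$, so that $e^{t\ell_k}=\exp(2\sqrt t\operatorname{Re}W_k-|W_k|^2)$. Differentiating in $\sqrt t$ with $W_k$ held fixed shows that, for $t\le\bar t$,
$$\big|e^{t\ell_k}-e^{-|W_k|^2}-2\sqrt t\sin\operatorname{Re}W_k\big|\le C_{\bar t}\sqrt t\min(|W_k|^2,1).$$
By (4.12),
$$\sum_k(\mathsf Ee^{t\ell_k}-1)=-\sum_k\mathsf E(1-e^{-|W_k|^2})+O\big(\sqrt t\,N(\sqrt t\,w)\big).$$
Since $\log y\le y-1$, there is a small constant $t_0>0$ such that
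$$\Lambda_w(t_0)\le-cN(w)\qquad\text{for all }w.\tag{4.13}$$
Thus $I(w)\ge t_0u+cN(w)$, which is the second assertion of the lemma.

Also $\sum_k(\mathsf Ee^{t\ell_k}-1)^2\le C_{\bar t}N(\sqrt t\,w)$, by the Cauchy–Schwarz inequality. If $N(w)=O(u)$, then $w\to0$, and (4.9) and (4.11) yield
$$|\Lambda_w(t)|\le C_{\bar t}\,t^{\alpha/2}N(w)\qquad(0\le t\le\bar t).\tag{4.14}$$

*Step 3: $I_*\le Cu$.* Fix a large $\bar t$ and put $\delta=1/(4\sqrt{\bar t})$. The function $F(y)=\cosh(2\bar ty)e^{-\bar ty^2}-1$ is at least $\bar t^{\,2}y^2$ for $|y|\le\delta$, and at least $-1$ everywhere.

Choose a real $\lambda$ on a fixed ray with $\sum_jn_jv_j(\lambda)=2\bar tu$, and let $w=(\lambda,0)$. Then $\lambda\to0$. For $k$ in sample $j$, (4.9) gives
$$\mathsf EF(U_k)\ge(\bar t/16-C)\,m_j(\kappa_j\lambda/\delta)\ge v_j(\lambda).$$
By (4.10), $\mathsf Ee^{\bar t\ell_k}-1=O(u/n)$ at both $w$ and $-w$. Therefore
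$$\tfrac12\{\Lambda_w(\bar t)+\Lambda_{-w}(\bar t)\}=\sum_k\mathsf EF(U_k)+o(u)\ge2\bar tu-o(u).$$
After possibly replacing $w$ by $-w$, we have $q_w(\bar t)<0=q_w(0)$. By concavity, the supremum of $q_w$ is attained on $[0,\bar t]$, and (4.14) bounds it by $Cu$.

*Step 4: a criterion for regularity.* Write $U_k=a_k+ib_k$. Suppose that a sequence of points $w$ satisfies
$$I(w)\le C_2u,\qquad\sum_k\mathsf E[\min(b_k^2,1);|a_k|\le1]=o(u).\tag{4.15}$$
We show that (R1)–(R3) hold. By (4.13), $N(w)=O(u)$, so $w\to0$.

Let $\beta=\operatorname{Re}w=(\lambda,\nu)$. At the point $(0,\nu)$ the $\ell_k$ are constants, with sum $-n(\kappa_1+\kappa_2)\nu^2\le0$. Factor these constants out of the exponentials and apply (4.10). This gives $\Lambda_\beta(t)\le C_t\,nv(\lambda)$. Since $q_\beta(C_2+1)\le I(\beta)\le C_2u$, it follows that
$$nv(\lambda)\ge cu.\tag{4.16}$$

Let a tilde denote an independent copy, and fix a small $\delta>0$. For $k$ in sample $j$, put
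$$E_k^0=\{|\lambda'X^{(j)}|\le\delta,\ |\lambda'\tilde X^{(j)}|\le\delta\},\qquad E_k=E_k^0\cap\{|b_k|\le\delta,\ |\tilde b_k|\le\delta\},$$
where $X^{(j)}$ stands for the $k$th observation. We have
$$\ell_k-\tilde\ell_k=(a_k-\tilde a_k)(2-a_k-\tilde a_k)-(b_k^2-\tilde b_k^2).$$
For large $n$, $|a_k|$ and $|\tilde a_k|$ are at most $1/2$ on $E_k^0$. Hence $|\ell_k-\tilde\ell_k|\le C_3\delta$ on $E_k$, and
$$(\ell_k-\tilde\ell_k)^21_{E_k}\ge\Big[\tfrac12(a_k-\tilde a_k)^2-C_\delta\{\min(b_k^2,1)+\min(\tilde b_k^2,1)\}\Big]1_{E_k^0}.$$
By (4.9) and $\lambda\to0$,
$$\mathsf E[(a_k-\tilde a_k)^2;E_k^0]\ge2\delta^2\big\{(1-o(1))m_j(\lambda/\delta)-Cm_j(\lambda/\delta)^2\big\}\ge c\delta^{2-\alpha}v_j(\lambda).$$
Together with (4.15) and (4.16), this shows that, for $n$ large depending on $\delta$,
$$\sum_k\mathsf E[(\ell_k-\tilde\ell_k)^2;E_k]\ge c\delta^{2-\alpha}u,\tag{4.17}$$
where $c$ does not depend on $\delta$.

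Let $t$ be a large constant, and put $Q_k=t\ell_k-\log\mathsf Ee^{t\ell_k}$. Use the inequality $ye^y-e^y+1\ge c\min(y^2,1)$, and then (4.17) with $\delta=1/(C_3t)$:
$$t\Lambda_w'(t)-\Lambda_w(t)=\sum_k\mathsf E[Q_ke^{Q_k}-e^{Q_k}+1]\ge c\sum_k\mathsf E\min\{t^2(\ell_k-\tilde\ell_k)^2,1\}\ge ct^\alpha u.$$
If $q_w'(t)\ge0$, the left side is at most $q_w(t)\le C_2u$. This is false for large $t$, so $q_w'(t)<0$.

On the other hand, (4.13) and (4.14) give $q_w(t_1)<t_0u\le q_w(t_0)$ for a small constant $t_1<t_0$. So the maximizer of $q_w$ lies in $[t_1,t]$, and (R1) holds.

For $t$ in a compact subset of $(0,\infty)$, we have $\mathsf Ee^{t\ell_k}\to1$ and $(\ell_k^2+|\ell_k|^3)e^{t\ell_k}\le C\min(|U_k|^2,1)$. This proves (R2). For (R3), write
$$1-|\mathsf E_we^{iy\xi_k}|^2=\mathsf E_w[1-\cos\{y\tau(\ell_k-\tilde\ell_k)\}].$$
The tilted density is bounded below on $E_k$. Thus (4.17), with $\delta$ so small that $2RC_3\delta\le1$, proves (R3).

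*Step 5: regularity of $D$.* Let $w\in D$ and $\beta=\operatorname{Re}w$. The point $\beta$ satisfies (4.15), so $t=\tau s(\beta)$ lies in a fixed compact subset of $(0,\infty)$. Since $\ell_k(w)=\ell_k(\beta)-b_k^2$,
$$I_*+\sqrt u\ge q_w(t)=I(\beta)-\sum_k\log\mathsf E_\beta e^{-tb_k^2}\ge I_*+c\sum_k\mathsf E[\min(b_k^2,1);|a_k|\le1].$$
Hence $w$ also satisfies (4.15), and Step 4 applies. ∎

### 4.4. Proof of Proposition 4.1 in Case 3

Here $u\sim n$, and $\det V>0$ almost surely for large $n$. Define $\Gamma$ by (3.1) with the limiting $\kappa_j$. By (C3),
$$f_{j,\theta}(y)\le C(1+|y|)^{-\omega'},\qquad\omega'=\omega-d+1>\bar\kappa.$$
In particular $\Gamma$ is finite.

Apart from a null set, we may write $\operatorname{Re}w=(\rho\theta,\nu)$ with $\rho>0$ and $\|\theta\|=1$. Define $y_1,y_2$ by $\kappa_1(\rho y_1+\nu)=1$ and $\kappa_2(\rho y_2+\nu)=-1$, so that $y_1-y_2=1/\rho$. Put $\eta=\sqrt\tau\operatorname{Im}w$. For an observation $z$ from sample $j$,
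$$\xi_k=\tau\kappa_j^2\rho^2(\theta'z-y_j)^2+\kappa_j^2\{\eta'\tbinom z1\}^2.$$
For such $k$, let $\psi_j(s)=\sqrt\tau\,\mathsf Ee^{-s\xi_k}$, and put
$$J(w)=\min_{1/L\le s\le L}\Big\{s+\sum_j\kappa_j^{-1}\log\psi_j(s)\Big\}=\tfrac12\log\tau-I(w)/n.$$

*Step 1: global bounds.* Let $\bar\rho=\max(\rho,\tau^{-1/2})$. Since the marginal densities are bounded,
$$\psi_j(s)\le C\max(1,s^{-1/2})/\bar\rho.$$
If $\rho\le1$, then $|y_j|\ge1/(2\rho)$ for some $j$. For that $j$, splitting according to whether $|\theta'z-y_j|\le1/(4\rho)$ gives
$$\psi_j(1/2)\le C\rho^{\omega'-1}+\sqrt\tau\,e^{-\tau/32}\le C\bar\rho^{\,\omega'-1}.$$
As $\omega'>\bar\kappa$, in all cases
$$J(w)\le C-c|\log\bar\rho|.\tag{4.18}$$

The number of indices of sample $j$ outside $B$ exceeds $\varrho n_j$ by a bounded nonnegative amount, with $\varrho$ as in Section 4.2. Therefore
$$\log\{\tau^{(n-p)/2}\,\Pi_B(w,s(w))\}\le\varrho nJ(w)+CL+C|\log\bar\rho|\le n'J(w)+CL,\tag{4.19}$$
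where $n'=n-O(1)$ does not depend on $w$. The last inequality uses (4.18).

*Step 2: limits.* Substituting $z=z_\perp+\theta\{y_j+r/(\kappa_j\rho\sqrt\tau)\}$ gives
$$\psi_j(s)=\frac1{\kappa_j\rho}\int_{\theta^\perp}\int_{\mathbb R}\exp\big[-sr^2-s\kappa_j^2\{\eta'\tbinom z1\}^2\big]f_j(z)\,dr\,dz_\perp.\tag{4.20}$$
The integrand is at most $Ce^{-sr^2}(1+\|z_\perp\|)^{-\omega}$, and $\omega>d+1$.

Consider a sequence along which $J(w)$ is bounded below. By (4.18), $\rho\asymp1$, and hence $\psi_j(1/2)\asymp1$ for both $j$. Then $y_1$ and $y_2$ are bounded, by dominated convergence in (4.20). So is $\eta$. Indeed, a nonzero affine function cannot vanish on two distinct parallel hyperplanes, so $\|\eta\|\to\infty$ would force $\psi_j(1/2)\to0$ for some $j$ along a subsequence.

We may therefore assume that $(\theta,y_1,y_2,\eta)$ converges. Whenever it converges, with $\rho\asymp1$, continuity of $f_j$ gives, in terms of the limiting values,
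$$\psi_j(s)\to\frac{\sqrt{\pi/s}}{\kappa_j\rho}\int_{\theta'z=y_j}e^{-s\kappa_j^2\{\eta'\binom z1\}^2}f_j(z)\,dz.\tag{4.21}$$
Taking $s=1/2$ shows that $\limsup J(w)\le\Gamma$, with strict inequality unless $\eta\to0$.

If $J(w)\to\Gamma$, the limit in (4.21) is thus a positive multiple of $s^{-1/2}$. It follows that $s(w)\to1/2$, and that the tilted laws of the $\xi_k$ converge, with all moments, to $\chi^2(1)$. This gives (R1)–(R3).

The same domination gives $\mathsf E_w[\|Z_k\|^2(1+\xi_k)]\le C$ and the convergence of $M(w)/n$. The limit is positive definite, because the limiting tilted laws of $X$ and $Y$ have densities on two distinct parallel hyperplanes. Hence
$$\det M(w)\ge cn^p,\qquad\sum_B\mathsf E_w[(\det Z_B)^2;\xi_B>L]\le Cn^p/L.\tag{4.22}$$

*Step 3: choice of $D$.* Fix $\delta>0$, and choose $(\theta,y_1,y_2)$ within $\delta/2$ of the supremum in (3.1). By (4.21) and convexity in $s$, $J(w)\ge\Gamma-\delta$ for large $n$ whenever the parameters lie in a small neighborhood of $(\theta,y_1,y_2,0)$. So $\{J\ge\Gamma-\delta\}$ has measure at least $c_\delta\tau^{-p/2}$.

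Choose $\delta_n\ge n^{-1/2}$ tending to zero so slowly that $\{J\ge\Gamma-\delta_n\}$ has measure at least $\tau^{-p/2}/n$. Put $D=\{J\ge\Gamma-2\delta_n\}$. By Step 2, $D$ is regular and (4.22) holds uniformly on it. Therefore $\mathcal E=o(A_D)$, and
$$A_D\ge cn^{p-3/2}\,\tau^{-(n-p)/2}e^{n(\Gamma-\delta_n)}.\tag{4.23}$$
By (4.3), (4.4) and (4.19),
$$\mathcal R\le C(nL)^p\,\tau^{-(n-p)/2}e^{n(\Gamma-2\delta_n)+CL}=o(A_D),$$
since $n\delta_n\ge\sqrt n$ and $L\le n^{1/4}$. ∎

### 4.5. Proofs of Corollaries 3.1–3.3

In each case $P\sim A_n(x)\sim A_D$.

*Proof of Corollary 3.1.* Take the common mean to be zero, and let $\Sigma=\kappa_1\operatorname{Cov}X+\kappa_2\operatorname{Cov}Y$. Then $\mathsf EV=n\operatorname{diag}(\Sigma,\kappa_1+\kappa_2)$. Let $y\in\mathbb R^d$ be the first $d$ coordinates of $(\mathsf EV)^{1/2}\operatorname{Re}w$. Let $\zeta\in\mathbb R^{d+2}$ consist of its last coordinate and $(\mathsf EV)^{1/2}\operatorname{Im}w$. Then $dy\,d\zeta=\det(\mathsf EV)\,dw$.

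For $\|w\|^2=O(u/n)$ and $t$ in a compact subset of $(0,\infty)$, Taylor's formula gives
$$\Lambda_w(t)=-t(\|y\|^2+\|\zeta\|^2)+2t^2\|y\|^2+O(u^{3/2}n^{-1/2}).$$
The remainder is $o(1)$, and the same bound holds for its first two derivatives in $t$. If also $\|y\|^2\asymp u$, which holds on $D$ by (4.16), then
$$I(w)=\frac u2+\big\{(\|y\|-\sqrt u)^2+\|\zeta\|^2\big\}\frac{(\|y\|+\sqrt u)^2+\|\zeta\|^2}{8\|y\|^2}+o(1).$$
So $\big|\|y\|-\sqrt u\big|+\|\zeta\|=O(u^{1/4})$ on $D$, and $D$ contains all points where this quantity is at most $u^{1/8}$. On $D$ we have $s(w)\to1/2$, $\sigma^2(w)\sim4u$ and $\det M(w)\sim\det\mathsf EV$. Gaussian integration yields
$$A_D\sim(2\pi)^{-d/2}\,|\mathbb S^{d-1}|\,u^{(d-2)/2}e^{-u/2}\sim\mathsf P(\chi^2(d)\ge x^2),$$
since $u=x^2+o(1)$. ∎

*Proof of Corollary 3.2.* Section 4.3 shows that $I_*/n\to\iota_*$ and that $D$ accumulates only at real minimizers of $\iota$. The first claim follows from (4.6) and (4.7).

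With finite variances, $K_w(s)$ is twice continuously differentiable in $(w,s)$. By the implicit function theorem, so is $\iota$ near each $\beta_i$. It is even in $\operatorname{Im}w$, and its Hessian in $\operatorname{Im}w$ at $\beta_i$ is $2\tau s(\beta_i)M(\beta_i)/n$. The set $D$ contains a ball of radius $cn^{-1/4}$ around each $\beta_i$. Laplace's method in $\mathbb R^{2p}$ applied to $A_D$ gives the formula. ∎

*Proof of Corollary 3.3.* The lower bound is (4.23). The upper bound follows from (4.3), (4.4), (4.19) and $\sup_wJ(w)\le\Gamma+o(1)$. ∎

### 4.6. Proof of Proposition 2.1

For $d=1$ and $n_1=n_2$,
$$T_n^2=\frac{(\sum X_i-\sum Y_i)^2}{\sum(X_i-\bar X)^2+\sum(Y_i-\bar Y)^2}.$$

(a) Fix an integer $k\ge2$ and $0<\delta<1$. Let $W_1\ge W_2\ge\cdots$ be the absolute values of all the observations. If $W_{k+1}\le W_1/n^2$, the Cauchy–Schwarz inequality gives $T_n^2\le k+o(1)$.

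The variable $\log|X|$ has density $y^{-2}$ on $[1,\infty)$, so $1/\log W_1$ is the minimum of $n$ uniform variables. Conditioning on $W_1$ gives
$$\mathsf P(T_n^2\ge k+\delta)\le C(n\log n)^k\,\mathsf E(\log W_1)^{-2k}+\mathsf P(\log W_1<\sqrt n)=O\big((\log n/n)^k\big).$$

Now divide $[2n,3n]$ into intervals of a small fixed length. For each interval, consider the event that exactly $k$ of the $X_i$ are positive with logarithm in that interval, while all other observations have absolute value at most $e^n$. These events are disjoint, each has probability at least $cn^{-k}$, and on each of them $T_n^2\ge k-\delta$ for large $n$. So $\mathsf P(T_n^2\ge k-\delta)\ge cn^{1-k}$.

The ratio of the two probabilities tends to infinity. Letting $k\to\infty$ and $\delta\to0$ sufficiently slowly proves (a).

(b) Exactly two configurations give $T_n^2=\infty$. Suppose that a configuration differs from the nearer of these in $i$ of the $X$'s and $j$ of the $Y$'s, and put $k=i+j$. If $k=n_1$, then $T_n^2=0$. If $1\le k<n_1$, then
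$$T_n^2=\frac{n_1(n_1-k)^2}{kn_1-i^2-j^2}\le\frac{n_1(n_1-k)}k\le n_1(n_1-1).$$
Equality holds for the $2n$ configurations with $k=1$. ∎

## References

Bahadur, R. R. and Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* **31** 1015–1027.

de la Peña, V. H., Lai, T. L. and Shao, Q.-M. (2009). *Self-Normalized Processes: Limit Theory and Statistical Applications.* Springer, Berlin.

Dembo, A. and Shao, Q.-M. (2006). Large and moderate deviations for Hotelling's $T^2$-statistic. *Electron. Commun. Probab.* **11** 149–159.

Fisher, R. A. (1936). The use of multiple measurements in taxonomic problems. *Ann. Eugenics* **7** 179–188.

Jing, B.-Y., Liu, Y., Wang, S. and Zhou, W. (2026). A geometric proof of multivariate self-normalized moderate deviations via ridge regularization. arXiv:2611.05822.

Jing, B.-Y., Shao, Q.-M. and Zhou, W. (2004). Saddlepoint approximation for Student's $t$-statistic with no moment conditions. *Ann. Statist.* **32** 2679–2711.

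Jing, B.-Y., Shao, Q.-M. and Zhou, W. (2008). Towards a universal self-normalized moderate deviation. *Trans. Amer. Math. Soc.* **360** 4263–4285.

Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Sharp Cramér-type moderate deviation for Hotelling's $T^2$ statistics. arXiv:2611.08074.

Liu, W. and Shao, Q.-M. (2013). A Cramér moderate deviation theorem for Hotelling's $T^2$-statistic with applications to global tests. *Ann. Statist.* **41** 296–322.

Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. *Ann. Math. Statist.* **36** 546–551.

Zholud, D. (2014). Tail approximations for the Student $t$-, $F$-, and Welch statistics for non-normal and not necessarily i.i.d. random variables. arXiv:1410.6033.

Zhou, W. and Jing, B.-Y. (2006). Tail probability approximations for Student's $t$-statistics. *Probab. Theory Related Fields* **136** 541–559.
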